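\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\claim}[1]{\par\medskip\noindent{\em #1}\newline}

\begin{document}
\title{Feasible internal algorithms on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Banach spaces, internal algorithms, second-order polynomial time, continuous adaptivity}

\begin{abstract}
We prove that a total functional on $C[0,1]$, or on a Banach space with a basis, is computable in second-order polynomial time if and only if it has a polynomial modulus of continuity and is the limit, at a polynomial rate, of a recursion in finitely many real variables that uses only simple continuous arithmetic and evaluations of the input. No tests or multivalued operations are needed.

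For an arbitrary Banach space, accessed through linear functionals, we prove that branching can be removed at a polynomial cost in the number of evaluations. For partial functionals we show that the cost can be exponential.
\end{abstract}

\maketitle

\section{Introduction}

Normann \cite{No,No2} distinguishes two ways of computing over a Banach space. An \emph{external} algorithm works on names of vectors, and may behave quite differently on two names of the same vector. An \emph{internal} algorithm is composed of operations on the mathematical objects themselves, so each intermediate result is a function of the input. The main positive result of \cite{No} is that every externally computable function from a computable metric space to a computable Banach space is internally computable. Its proof searches through all finite initial segments of names, and so retains nothing of the efficiency of the given algorithm. If internal algorithms are to be a basis for programming, we need to know whether they can also be fast. This is the problem of the present paper.

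The standard abstract models of exact real computation contain a multivalued test or a choice operator, see Brattka and Hertling \cite{BH}, Tucker and Zucker \cite{TZ} and Park et al.\ \cite{ERC}. For functions of a fixed number of real variables, it is known that polynomial time can be captured without such operations. Hoover \cite{Ho} did this with arithmetic circuits, Bournez, Gomaa and Hainry \cite{BGH} and Blanc and Bournez \cite{BB} with function algebras, and Bournez, Gra\c{c}a and Pouly \cite{BGP} with differential equations. For operators on function spaces, the standard concept of polynomial time is the external one of Kawamura and Cook \cite{KC}. We know of no earlier characterization of it by continuous, single-valued operations.

The new difficulty is that a fast algorithm sees a very small part of its input, and decides which part to see by discrete choices. Such choices cannot in general be made continuously. Krieg, Novak and Ullrich \cite{KNU} showed that, for nonlinear measurements, discontinuous adaptivity can save exponentially many of them. Kratsios, Neuman and Petersen \cite{KNP} compared, on particular families of inputs, unrestricted adaptive sampling with sampling controlled by neural networks.

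In Section \ref{Sec2} we will see that the difficulty is real. There is a polynomial time functional on a compact subset of $C[0,1]$ for which every continuous algorithm needs exponentially many evaluations.

In Section \ref{Sec3} we prove that the obstruction disappears for total functionals. Our main result, Theorem \ref{main}, is a normal form. Every total polynomial time functional $F$ on $C[0,1]$, or on a Banach space with a basis, is obtained from a single recursion
$$z_0=0,\qquad z_{k+1}=\Psi(x,z_k)\in\R^d$$
in which the first coordinate of $z_k$ converges to $F(x)$ at a second-order polynomial rate. Here $\Psi$ is a fixed tuple of terms, built from continuous arithmetical operations and evaluations of $x$. Together with a polynomial modulus of continuity, this characterizes polynomial time. The same holds for operators from $C[0,1]$ to itself, and on the way we extend Hoover's circuit characterization, in a piecewise linear form, to operators. The internal algorithm does not follow the external one on the given input. It runs it on a series of artificial inputs, and uses these runs to find out where the real input should be evaluated.

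In Section \ref{Sec4} we consider an arbitrary Banach space, accessed through an arbitrary bounded sequence of linear functionals. We prove that also here a total functional with polynomial external query complexity has continuous algorithms with polynomially many evaluations. This result counts evaluations only, and says nothing about running time.

\begin{rem}
In \cite{No} an internal algorithm obtains information about its input through the metric. We use point values or coordinates instead, since this is the information by which external complexity is measured. Of the schemes in \cite{No}, our normal form needs only composition, one primitive recursion in $\R^d$ and one limit. Definition by cases, $\mu$-recursion and accumulation are not used.
\end{rem}

\section{Can an algorithm always be made continuous at a small cost?}\label{Sec2}

\subsection{Discussion}
All spaces are real, and $\N$ contains $0$. By a \emph{data type} we mean a Banach space $M$ together with a linear map assigning to each $x\in M$ a continuous function $u\mapsto x(u)$ on $\R$, such that $|x(u)|\le C\|x\|$ for a constant $C$. Any bounded sequence $\{\lambda_q\}_{q\in\N}$ of linear functionals gives a data type: we put $x(q)=\lambda_q(x)$, interpolate linearly between consecutive integers, and put $x(u)=x(0)$ for $u<0$. The \emph{standard data types} are the following.
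\begin{enumerate}
\item[(C)] $M=C[0,1]$, each function being extended by constants to the left and to the right.
\item[(B)] $M$ has a normalized Schauder basis $\{e_q\}_{q\in\N}$, and the $\lambda_q$ are the coordinate functionals.
\end{enumerate}
Case (B) includes $c_0$, and $\ell_p$ and $L_p[0,1]$ for $1\le p<\infty$.

\begin{defi}\label{cont}
Let $M$ be a data type and $D\subseteq M$. A \emph{continuous algorithm with $E$ evaluations} on $D$ consists of continuous functions $u_1,\dots,u_E,G:D\to\R$ such that $u_i(x)$ is determined by the numbers $x(u_l(x))$ for $l<i$, and the output $G(x)$ is determined by the numbers $x(u_l(x))$ for $l\le E$.
\end{defi}

Any finite composition of continuous real functions and evaluations is of this form.

\subsection{External feasibility}
Let $M$ be a standard data type. A nondecreasing $\mu:\N\to\N$ \emph{bounds} $x\in M$ if $\|x\|\le2^{\mu(0)}$ and, for all $n$,
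\begin{enumerate}
\item[(C)] $|x(u)-x(v)|\le2^{-n}$ whenever $|u-v|\le2^{-\mu(n)}$, respectively
\item[(B)] $\|x-\sum_{q\le N}x(q)e_q\|\le2^{-n}$ whenever $N\ge2^{\mu(n)}$.
\end{enumerate}
A \emph{name} of $x$ is a pair $(\mu,\varphi)$, where $\mu$ bounds $x$, and where $\varphi(u,j)\in2^{-j}\Z$ is within $2^{-j}$ of $x(u)$ for all dyadic $u$ and all $j\in\N$. The precision $j$, and the arguments and values of $\mu$, are written in unary. A \emph{second-order polynomial} $P(\mu,n)$ is an expression built from $n$ and positive integers by sums, products and applications of $\mu$, see \cite{KaC}.

\begin{defi}
Let $F:D\to\R$, where $D\subseteq M$. In each of the following we require the existence of a second-order polynomial $P$ with the stated property.
\begin{enumerate}[a)]
\item $F$ is \emph{externally feasible} if some oracle machine, given $n$ and any name $(\mu,\varphi)$ of any $x\in D$, returns a dyadic number within $2^{-n}$ of $F(x)$ in at most $P(\mu,n)$ steps.
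\item $F$ is \emph{feasibly continuous} if $|F(x)-F(y)|\le2^{-n}$ whenever $\mu$ bounds $x,y\in D$ and $\|x-y\|\le2^{-P(\mu,n)}$.
\item A sequence $\{G_k\}_{k\in\N}$ \emph{converges feasibly} to $F$ if $|G_k(x)-F(x)|\le2^{-n}$ whenever $\mu$ bounds $x\in D$ and $k\ge P(\mu,n)$.
\end{enumerate}
\end{defi}

In case (C), our names and those of the representation $\delta_\square$ in \cite{KC} can be translated into each other in polynomial time, so a) is the concept of Kawamura and Cook. The following is a standard observation.

\begin{lem}\label{modulus}
An externally feasible functional is feasibly continuous.
\end{lem}
\begin{proof}
Let $t=P(\mu,n+1)$ be the time bound, let $\mu$ bound $x$ and $y$, and let $C\|x-y\|\le2^{-t-1}$. For $j\le t$, a multiple of $2^{-j}$ nearest to $x(u)$ is within $2^{-j}$ of $y(u)$. Thus $x$ and $y$ have names on which the machine, given $n+1$, returns the same number.
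\end{proof}

\subsection{An exponential obstruction}
We will use the lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM} in its version for open sets. Let one relatively open set $U_i$ be assigned to each vertex $i$ of a simplex. If every face is covered by the sets assigned to its own vertices, then the $U_i$ have a common point.

\begin{thm}\label{lower}
There are a compact set $D\subseteq C[0,1]$ of $1$-Lipschitz functions and an externally feasible $F:D\to\R$ such that, for each $n\ge1$, every continuous algorithm approximating $F$ on $D$ with error less than $2^{-n}$ uses at least $2^n$ evaluations.
\end{thm}
\begin{proof}
Let $n\ge1$ and $N=2^n$. A \emph{block} is one of the $2N-1$ sets obtained from $\{0,\dots,N-1\}$ by repeated halving. Divide $[2^{-n},2^{-n+1}]$ into $4N$ intervals of equal length. Reserve one for each block $B$ and a further one for each $i<N$.

For a probability vector $p=(p_0,\dots,p_{N-1})$ and a sign $\sigma$, let $x_{n,p,\sigma}$ be a symmetric tent of height $2^{-2n-3}p(B)$ on the interval of $B$, a symmetric tent of height $\sigma2^{-2n-3}p_i$ on the interval of $i$, and zero elsewhere. Let $D$ consist of all these functions and $0$. Put $F(x_{n,p,\sigma})=\sigma2^{-n}$ and $F(0)=0$.

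To compute $F$ within $2^{-j}$, inspect the interval of the largest block for each $n\le j$. If no tent is found, return $0$. Otherwise we know $n$. Measuring masses within $3^{-n}/12$, we pass $n$ times from a block to the half that appears heavier. Each step retains at least one third of the mass. We arrive at some $i$ with $p_i\ge3^{-n}$, and read $\sigma$ in the interval of $i$. This takes polynomial time.

Now consider a continuous algorithm with error less than $2^{-n}$. Let $U_i$ be the open set of those $p$ for which $p_i>0$ and some $u_l(x_{n,p,1})$ is interior to the interval of $i$. If $p$ were in no $U_i$, the algorithm would receive the same values from $x_{n,p,1}$ and from $x_{n,p,-1}$, which is impossible. Since $p\in U_i$ implies $p_i>0$, the covering condition holds for every face. Thus some $p$ lies in all $U_i$, and then $x_{n,p,1}$ is evaluated in $N$ disjoint intervals.
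\end{proof}

\section{Internal algorithms in polynomial time}\label{Sec3}

\subsection{Discussion}
Theorem \ref{lower} rules out an efficient step by step translation of external algorithms into continuous ones. A translation has to use that the external algorithm is correct on all of $M$.

We write $[s]=\min\{1,\max\{0,s\}\}$. \emph{Terms} are formed from real variables and the constant $1$ by the operations
$$s+t,\qquad s-t,\qquad t/2,\qquad |t|,\qquad x(t),\qquad [s]\cdot t,$$
where $x$ is the input vector. The first four suffice to define $\min$, $\max$ and $[\,\cdot\,]$.

A \emph{circuit} is a straight-line program that starts from the constant $1$ and uses the first five operations. One may think of it as a ReLU network with extra units that evaluate $x$. Multiplication by a dyadic constant costs a number of gates proportional to its number of digits. A sequence $\{\Pi_m\}_{m\in\N}$ of circuits is \emph{uniform} if $\Pi_m$ can be written down in time polynomial in $m$.

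\begin{thm}\label{main}
Let $M$ be a standard data type and let $F:M\to\R$ be total. Then the following are equivalent:
\begin{enumerate}[\em(1)]
\item $F$ is externally feasible.
\item $F$ is feasibly continuous, and some uniform sequence of circuits converges feasibly to $F$.
\item $F$ is feasibly continuous, and there is a $d$-tuple $\Psi$ of terms in $d$ real variables such that the first coordinates of
$$z_0=0,\qquad z_{k+1}=\Psi(x,z_k)$$
converge feasibly to $F$.
\end{enumerate}
\end{thm}

Statement (3) mentions no machine and no name. The recursion is not even given a bound for $x$. A bound enters only in the estimate of the rate of convergence.

We will prove (3) $\Rightarrow$ (1) in Subsection \ref{disc}, (1) $\Rightarrow$ (2) in Subsection \ref{sim} and (2) $\Rightarrow$ (3) in Subsection \ref{reg}.

\subsection{Discretization}\label{disc}
For $m\in\N$ and $t\in\R$ let $s_t=t2^{-m}$ in case (C) and $s_t=t$ in case (B). For $b=(b_q)_{0\le q\le2^m}$ let $J_mb\in M$ be the piecewise linear interpolant of the values $b_q$ at the nodes $s_q$ in case (C), and $\sum_qb_qe_q$ in case (B). Let $I_mx=J_mb$, where $b_q$ is $x(s_q)$ truncated to $[-2^m,2^m]$.

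\begin{lem}\label{interp}\hfill
\begin{enumerate}[\em a)]
\item $\|J_mb\|\le2^{m+1}|b|_\infty$. For dyadic $u$, the number $(J_mb)(u)$ is a combination of at most two entries of $b$, with indices and dyadic coefficients that can be found in polynomial time.
\item If $|b|_\infty\le2^m$, then $\mu_m(n)=n+2m+1$ bounds $J_mb$. The function $u\mapsto(J_mb)(u)$ is $2^{2m+1}$-Lipschitz, with absolute value at most $2^m$.
\item There is a constant $c$ such that if $\mu$ bounds $x$ and $m\ge\mu(n)+c$, then $\|I_mx-x\|\le2^{-n}$, and $\mu'(j)=\mu(j+c)+c$ bounds both $x$ and $I_mx$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts a) and b) are immediate. In c) no truncation takes place if $2^c\ge C$, and then the estimate of $\|I_mx-x\|$ follows from the definition of a bound. In case (B), the claim about $\mu'$ holds because the partial sum projections commute and are uniformly bounded.

In case (C), let $\omega(h)=\sup\{|x(u)-x(v)|:|u-v|\le h\}$. On an interval of length $h\ge2^{-m}$ the oscillation of $I_mx$ is at most $\omega(h)+2\omega(2^{-m})\le3\omega(h)$. If $h<2^{-m}$, it is at most $2^mh\,\omega(2^{-m})\le2\omega(h)$. So $c=2$ will do.
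\end{proof}

In particular, if $F$ is feasibly continuous then $F\circ I_m$ converges feasibly to $F$.

\begin{proof}[Proof of (3) $\Rightarrow$ (1)]
Given a name $(\mu,\varphi)$ of $x$ and $n$, choose $m\ge\mu(0)+c$ so that $|F(I_mx)-F(x)|\le2^{-n-2}$. Then use $\mu'$ to choose $k$ so that the $k$-th iterate, on the input $I_mx$, is within $2^{-n-2}$ of $F(I_mx)$. Both $m$ and $k$ are given by second-order polynomials.

The iterate is the result of $S=O(k)$ operations. By Lemma \ref{interp} b), all intermediate values are at most $2^{m+S}$ in absolute value, and each operation magnifies errors by at most $2^{O(m+S)}$. Hence it is enough to calculate with a number of digits polynomial in $m$, $S$ and $n$. The necessary values of $I_mx$ are obtained from $\varphi$.
\end{proof}

\subsection{Reading digits}
No continuous function returns the binary digits of its argument. However, we can continuously return a guess together with a measure of confidence.

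Let $W$ be a power of $2$ and let $0\le u<2^b$. Put $u_b=u$, and for $j=b-1,\dots,0$ put
$$\gamma_j=\big[8W|u_{j+1}-2^j|-1\big],\qquad\beta_j=\big[8W(u_{j+1}-2^j)\big],\qquad u_j=u_{j+1}-2^j\beta_j.$$
We call this \emph{reading} $u$, and we call $\min_j\gamma_j$ the \emph{confidence} of the reading.

\begin{lem}\label{read}\hfill
\begin{enumerate}[\em a)]
\item If the confidence is positive, the $\beta_j$ are the binary digits of $\lfloor u\rfloor$.
\item If $\dist(u,\Z)\ge1/(4W)$, the confidence is $1$.
\item For each real $v$ there is at most one $k\in\{0,\dots,W-1\}$ with $\dist(v+k/W,\Z)<1/(2W)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\gamma_j>0$, then $\beta_j$ is $1$ or $0$ according as $u_{j+1}>2^j$ or $u_{j+1}<2^j$. This gives a) and b) by downward induction on $j$. Part c) holds because the numbers $k/W$ are $1/W$ apart modulo $1$.
\end{proof}

Shifted grids are used in this way in dimension theory, see Ostrand \cite{Os}, and Saks and Zhou \cite{SZ} use random shifts to make rounding predictable. Continuous extraction of digits is also an ingredient in \cite{Ho,BB}.

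\subsection{Removing the branches}\label{sim}
The following finite statement is the core of the main theorem. Its proof draws on two ideas from discrete complexity theory. Certificates for different values of a total function must conflict, as in Blum and Impagliazzo \cite{BI}, and it pays to ask the queries that are frequent in simulated runs, as in Impagliazzo and Rudich \cite{IR}. We will see that the frequent queries can be asked continuously.

\begin{thm}\label{finite}
Let $A$ be a deterministic algorithm that reads at most $T\ge1$ entries of a table $a\in\{0,\dots,L\}^N$ and returns a natural number. Assume that, for all tables,
$$|a-a'|_\infty\le1\ \Rightarrow\ |A(a)-A(a')|\le\varepsilon.$$
Then there is a circuit $\Pi$ with at most $512T^3$ evaluations such that for every function $X:\R\to[0,L]$,
$$|\Pi(X)-A(a^*)|\le\varepsilon,\qquad\text{where }a^*_q=\lfloor X(q)\rfloor\text{ for }q<N.$$
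If the queries and the output of $A$ are given by Boolean circuits, as functions of the preceding answers, then $\Pi$ can be constructed in time polynomial in the size of these circuits, $T$, $\log N$ and $\log L$.
\end{thm}
\begin{proof}
At the cost of doubling $T$, we assume that $T$ is a power of $2$ and that $A$ always makes exactly $T$ queries, possibly with repetitions. Let
$$\Delta=128T^2,\qquad W=16T\Delta=2048T^3.$$
The circuit works in $4T$ rounds, and each round produces $16T^2$ \emph{probes}. A probe is a triple $(h,t,y)$ of reals with $0\le h\le2$, $0\le t<N$ and $y=X(t)$. We will maintain that
\begin{equation}\label{inv}
h>1\ \Rightarrow\ t\text{ is an integer.}
\end{equation}
An index $q$ is \emph{known} in a round if some probe from an earlier round has $h=2$ and $t=q$.

\claim{The simulated runs}
In each round we run $W$ copies of $A$. Copy $k<W$ reads $v+k/W$ for every component $v$ of every earlier probe. Let $w_k$ be the least confidence of these readings, with $w_k=1$ in the first round. Call the copy \emph{live} if $w_k>0$ and \emph{safe} if $w_k=1$. There are at most $192T^3\le W/8$ components, so by Lemma \ref{read} at most $W/8$ copies fail to be safe.

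A live copy has a table $a^k\in\{0,\dots,L\}^N$. We let $a^k_q=\lfloor y+k/W\rfloor$ for the first earlier probe $(h,t,y)$ with
$$\lfloor h+k/W\rfloor=2\quad\text{and}\quad\lfloor t+k/W\rfloor=q,$$
and $a^k_q=0$ if there is none. By \eqref{inv}, such a probe has $t=q$. One exists if $q$ is known, so
\begin{equation}\label{known}
q\text{ is known}\ \Rightarrow\ |a^k_q-a^*_q|\le1.
\end{equation}
From the digits that were read, a Boolean circuit of polynomial size computes the queries $q_{k,1},\dots,q_{k,T}$ of $A$ on $a^k$ and the output $o_k=A(a^k)$. It does not write out the table, but looks up each entry as it is needed. We implement the Boolean gates by $\min$, $\max$ and $1-s$, and convert digits to numbers by linear combinations. For a live copy the results are exact. For the other copies the digits are meaningless numbers in $[0,1]$.

\claim{The new probes}
Let $\chi$ denote the result of a comparison circuit, implemented in the same way, and put
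$$\alpha^-_{k,r}=\sum_{k',r'}\min\{w_{k'},\chi(q_{k',r'}<q_{k,r})\},\qquad
\alpha^+_{k,r}=\sum_{k',r'}\min\{w_{k'},\chi(q_{k',r'}\le q_{k,r})\}.$$
Copies that are not live contribute $0$ to these sums. Give each index $q$ the mass $\sum w_{k'}$, summed over all $(k',r')$ with $k'$ live and $q_{k',r'}=q$. Starting from $0$, lay out consecutive open intervals $\mathcal I(0),\mathcal I(1),\dots$ with these masses as lengths. They are disjoint subsets of $[0,WT]$, and $\mathcal I(q_{k,r})=(\alpha^-_{k,r},\alpha^+_{k,r})$ when $k$ is live.

For $i=1,\dots,16T^2$, where $16T^2=WT/\Delta$, let
\begin{gather*}
g_{i,k,r}=\max\big\{0,\min\{2w_k,\ i\Delta-\alpha^-_{k,r},\ \alpha^+_{k,r}-i\Delta\}\big\},\\
h_i=\max_{k,r}g_{i,k,r},\qquad t_i=\max_{k,r}\min\{q_{k,r},Ng_{i,k,r}\},\qquad y_i=X(t_i).
\end{gather*}
These are the probes of the round. If $g_{i,k,r}>0$, then $k$ is live and $i\Delta\in\mathcal I(q_{k,r})$. For a given $i$, all such pairs $(k,r)$ therefore have the same query $q$. If $h_i>1$ we get $t_i=q$, and this proves \eqref{inv}.

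The output of $\Pi$ is a median of the $4TW$ numbers $o_k$ from all the rounds, computed by a sorting network. The bounds on the number of evaluations and on the construction time are clear. It remains to prove correctness. Let $Q^*$ be the set of queries of $A$ on $a^*$. Call a safe copy \emph{misled} if it queries an element of $Q^*$ that is not known in its round.

\claim{Claim 1}
If a safe copy $k$ is not misled, then $|o_k-A(a^*)|\le\varepsilon$.

\claim{Proof of Claim 1}
Let $Q$ be its set of queries. Let $a$ agree with $a^k$ on $Q$ and with $a^*$ elsewhere. Let $a'$ agree with $a^*$ on $Q^*$ and with $a$ elsewhere. Then $A(a)=o_k$ and $A(a')=A(a^*)$. The two tables differ only on $Q\cap Q^*$, and there by at most $1$, by \eqref{known}.

\claim{Claim 2}
There are at most $T$ rounds in which $W/8$ or more copies are misled.

\claim{Proof of Claim 2}
Since $W/8=2\Delta T$ and $|Q^*|\le T$, in such a round some unknown $q\in Q^*$ is queried by at least $2\Delta$ safe copies. Then $\mathcal I(q)$ has length at least $2\Delta$, so it contains some $i\Delta$ at distance at least $2$ from its endpoints. Any one of these safe copies shows that $h_i=2$, and $t_i=q$. Thus a new element of $Q^*$ is known in all later rounds.

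\medskip
In each of the remaining rounds at most $W/4$ copies are unsafe or misled. So at most $TW+3TW/4<2TW$ of the $4TW$ outputs are further than $\varepsilon$ from $A(a^*)$, and the median is within $\varepsilon$ of it.
\end{proof}

\begin{proof}[Proof of (1) $\Rightarrow$ (2)]
By Lemma \ref{modulus}, $F$ is feasibly continuous. A second-order polynomial evaluated at $(\mu_m,m)$ is an ordinary polynomial in $m$. By Lemma \ref{interp} there is therefore a polynomial $p$ with natural coefficients such that, with $L=2^{m+1+p(m)}$ and $N=2^m+1$, the function
$$F_m(a)=F\big(J_m((2^{-p(m)}a_q-2^m)_{q<N})\big),\qquad a\in[0,L]^N,$$
satisfies $|F_m(a)-F_m(a')|\le2^{-m}$ whenever $|a-a'|_\infty\le1$.

For an integer table $a$, run the machine for $F$ with precision $2^{-m}$ on the name of the above argument that consists of $\mu_m$ and the values rounded downwards. Call the result $A_m(a)$. Each oracle call requires at most two entries of $a$, and the running time is polynomial in $m$. Since $F$ is total, $|A_m(a)-F_m(a)|\le2^{-m}$ for \emph{every} table.

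Hence Theorem \ref{finite} applies with $\varepsilon=3\cdot2^{-m}$, after an affine change that turns the dyadic outputs into natural numbers and that we undo at the end. We apply its circuit to
$$X(t)=2^{p(m)}\big(2^m+\max\{-2^m,\min\{2^m,x(s_t)\}\}\big).$$
We obtain a uniform sequence of circuits with $|\Pi_m(x)-F(I_mx)|\le5\cdot2^{-m}$ for all $x$. It converges feasibly to $F$.
\end{proof}

\subsection{Finitely many registers}\label{reg}
The circuit $\Pi_m$ holds many real numbers at the same time, and they cannot be stored continuously and injectively in a fixed $\R^d$. We will instead make several attempts to store their digits. One of the attempts must succeed, because the numbers to be stored are now functions of $x$ alone and do not depend on the attempt.

\begin{proof}[Proof of (2) $\Rightarrow$ (3)]
By Lemma \ref{interp} c) and feasible continuity, $\Pi_m(I_mx)$ also converges feasibly to $F(x)$. Fix $m$, let $y=I_mx$, and let $v_1,\dots,v_S$ be the values of the gates of $\Pi_m$ on $y$, with $v_S$ the output. Let $\Lambda=2^{2m+1}$, let $W$ be the least power of $2$ greater than $S$, and let
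$$\delta_i=2^{-m-1}(8\Lambda W)^{i-S}.$$
For $k<W$, \emph{attempt} $(m,k)$ computes dyadic numbers $\tilde v_1,\dots,\tilde v_S$. Arithmetical gates are carried out exactly. At a gate $v_i=y(v_j)$ the attempt forms the real number $r=y(\tilde v_j)$, reads
$$u=(r+2^m)/\delta_i+k/W,$$
and puts $\tilde v_i=\delta_i\lfloor u\rfloor-2^m$. The attempt \emph{fails} if a reading has confidence $0$.

\claim{Claim}
An attempt that does not fail has $|\tilde v_S-v_S|\le2^{-m}$. For at least one $k$, all readings have confidence $1$.

\claim{Proof of Claim}
We show by induction that $|\tilde v_i-v_i|\le2\delta_i$ until a failure occurs. At an arithmetical gate the error is at most $4\delta_{i-1}\le\delta_i$. At an evaluation we have
$$|r-v_i|\le2\Lambda\delta_{i-1}=\delta_i/(4W)\quad\text{and}\quad|\tilde v_i-r|\le\delta_i.$$
This completes the induction, and shows that $u$ is within $1/(4W)$ of $(v_i+2^m)/\delta_i+k/W$. By Lemma \ref{read} c) and $W>S$, there is a $k$ for which all of the latter numbers are at distance at least $1/(2W)$ from $\Z$. Now use Lemma \ref{read} b). This proves the claim.

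\medskip
Consider machines with a finite control, finitely many binary stacks and finitely many real registers. Besides the usual stack instructions, they may assign the value of a term to a register, and push the content of a register onto a stack, provided that it is $0$ or $1$.

One such machine, the \emph{worker}, carries out every attempt that does not fail in time polynomial in $m$. It keeps the $\tilde v_i$ on its stacks. It loads dyadic numbers into registers, and multiplies registers by them, one digit at a time. It forms $r$ by Lemma \ref{interp} a). During a reading it writes $\gamma_j$ into a register $\mathit{conf}$, initially $1$, before it pushes $\beta_j$. It ends with $\tilde v_S$ in a register $\mathit{res}$, and then leaves its configuration unchanged.

Following Siegelmann and Sontag \cite{SS}, we code a stack $b_1b_2\cdots b_l$ by $s=\sum_i(2b_i+1)4^{-i}$. Then $[4s]$ tells whether it is nonempty, $[4s-2]$ is its top, $4s-2[4s-2]-1$ is the result of popping, and $(s+2\beta+1)/4$ is the result of pushing $\beta$. We code the control state by indicator variables $\iota_p$. The effect of the instruction in state $p$ is a tuple $\Phi_p$ of terms, so one step of the worker is the tuple of terms $\Phi=\sum_p[\iota_p]\cdot\Phi_p$. It is defined also on tuples $\zeta$ that do not code configurations.

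A second machine, the \emph{supervisor}, has stacks only, and is coded in the same way. It goes through $m=0,1,\dots$, and for each $m$ through all $k<W$. For each pair it writes $(m,k)$ on a stack, visits a state $\mathit{load}$ once, visits a state $\mathit{step}$ more often than the polynomial time bound of the worker, and then visits a state $\mathit{store}$ once. We add the variables $\zeta$ of the worker and two variables $w$ and $o$, which are changed only as follows:
\begin{enumerate}[$-$]
\item in state $\mathit{load}$, let $\zeta$ be the initial configuration with input $(m,k)$, and let $w:=1$;
\item in state $\mathit{step}$, let $\zeta:=\Phi(x,\zeta)$ and $w:=\min\{w,[\mathit{conf}]\}$;
\item in state $\mathit{store}$, let $o:=o+[w]\cdot(\mathit{res}-o)$.
\end{enumerate}
Using the indicator variables of the supervisor, one step of the whole system is a tuple $\Psi$ of terms. We take $o$, initially $0$, as the first coordinate, and translate the other coordinates so that the initial tuple is $0$.

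The supervisor is not affected by the worker. If an attempt fails, $w$ becomes $0$ no later than the first illegal push, and remains $0$ until the next $\mathit{load}$. Such an attempt leaves $o$ unchanged. Any other attempt replaces $o$ by a convex combination of $o$ and $\tilde v_S$, and by the Claim at least one attempt for each $m$ replaces $o$ by $\tilde v_S$.

Thus, at all times after the attempts for $m$ are completed, $o$ is a convex combination of numbers each of which is within $2^{-m'}$ of $\Pi_{m'}(I_{m'}x)$ for some $m'\ge m$. They are completed after a number of steps that is polynomial in $m$ and independent of $x$. Hence $o$ converges feasibly to $F$. This completes the proof of Theorem \ref{main}.
\end{proof}

\begin{cor}
A total operator $G:C[0,1]\to C[0,1]$ is polynomial time computable in the sense of Kawamura and Cook if and only if the functionals $f\mapsto G(f)(t)$ satisfy {\em(2)}, or equivalently {\em(3)}, uniformly in $t\in[0,1]$. This means that $t$ is an additional real input to the circuits or terms, and that the second-order polynomials do not depend on $t$.
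\end{cor}
\begin{proof}
$G$ is polynomial time computable exactly when $(f,t)\mapsto G(f)(t)$ is, since a time bound for the latter gives a bound for $G(f)$. In this case apply Theorem \ref{main} to the total functional
$$F(x)=G\big(u\mapsto x(u/2)\big)\big([x(1)-x(1/2)]\big),$$
and substitute $x(u)=f(2u)+\min\{t,[2u-1]\}$, for which $F(x)=G(f)(t)$. For the converse, the proof of (3) $\Rightarrow$ (1) applies to circuits as well as to iterates, and is not affected by one more real input.
\end{proof}

\begin{rem}
Feasible continuity cannot be left out of (2) and (3). On $C[0,1]$ let $F(x)=\sum_{j\ge1}2^{-j}[x^j(0)]$, where $x^j$ is the $j$-th iterate. The partial sums are generated by a recursion as in (3), and converge feasibly. The functions $\sqrt u$ and $\sqrt{u+2^{-2^n}}$ are both bounded by $j\mapsto2j+1$, and have distance $2^{-2^{n-1}}$. Their values under $F$ differ by at least $2^{-n-1}$.
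\end{rem}

\section{Continuous algorithms on arbitrary Banach spaces}\label{Sec4}

\subsection{Discussion}
In Theorem \ref{finite}, two runs with different results had to share a query. This depends on our freedom to change the entries of a table independently. In a general data type, two runs may contradict each other only through a linear relation between their queries, and no single query needs to be frequent. We will replace frequent queries by frequent directions in the dual space.

Let $M$ be any data type, normalized so that $|x(u)|\le\|x\|$. We say that $F:M\to\R$ is \emph{computed within $\varepsilon$ at cost $T$} on a ball if there is a decision tree of depth at most $T$ with the following properties. Each node asks, for some $u$, for an element of $2^{-T}\Z$ within $2^{-T}$ of $x(u)$. For every $x$ in the ball and all correct answers, the number at the leaf is within $\varepsilon$ of $F(x)$. All balls are centered at $0$.

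\begin{thm}\label{general}
There is an absolute constant $c$ such that the following holds for every data type. If $F$ is computed within $\varepsilon$ at cost $T\ge1$ on the ball of radius $cT^{15}$, then there is a continuous algorithm with at most $cT^9$ evaluations that approximates $F$ within $3\varepsilon$ on the unit ball.
\end{thm}

We have not tried to optimize the exponents. We will use three classical results. By John's theorem \cite{Jo}, a normed space of dimension $D$ has a Euclidean norm with $\|\cdot\|\le|\cdot|\le\sqrt D\|\cdot\|$. The other two concern the covering dimension of compact metric spaces, see \cite{En}.
\begin{enumerate}[$-$]
\item If $\dim\Sigma<s$, every finite open cover of $\Sigma$ has a subordinate partition of unity, with the same index set, in which at most $s$ members are nonzero at each point.
\item (Hurewicz) If all fibres of a continuous map $\Sigma'\to\Sigma$ have dimension at most $r$, then $\dim\Sigma'\le\dim\Sigma+r$.
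\end{enumerate}

\subsection{Frequent directions}
Suppose that many members of a family of small subspaces almost meet one unknown small subspace. We want an operator of low rank that almost fixes one of the directions in which they meet it. The method is repeated rescaling, in the spirit of Forster \cite{Fo} and of Hardt and Moitra \cite{HM}. We need it for arbitrary norms, with continuous dependence on parameters, and with a rank that is only logarithmic in the number $s$ of subspaces in use.

\begin{lem}\label{heavy}
Let $\Sigma$ be a compact metric space, and let $\|\cdot\|_\sigma$ be norms on a finite-dimensional space $V$ that depend continuously on $\sigma\in\Sigma$. Let $\{V_\ell\}$ be finitely many subspaces of dimension at most $T$. Let $\{p_\ell\}$ be a partition of unity on $\Sigma$ with at most $s$ members nonzero at each point. Put
$$\rho=64s^2T^3,\qquad U_\sigma=\sum\{V_\ell:p_\ell(\sigma)>1/(8s)\}.$$
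Then there is a continuous family of linear maps $H_\sigma:V\to U_\sigma\subseteq V$, of rank at most $r=O(T^3\log(2sT))$, with the following property.

Let $\sigma\in\Sigma$, let $Z\subseteq V$ be a subspace of dimension at most $T$, and let $\mathcal C$ be a set of indices with $\sum_{\ell\in\mathcal C}p_\ell(\sigma)\ge1/4$. For $\ell\in\mathcal C$ let $\alpha_\ell\in V_\ell$ have norm $1$ and distance at most $1/\rho$ from $Z$, both in $\|\cdot\|_\sigma$. Then
$$\|\alpha_\ell-H_\sigma\alpha_\ell\|_\sigma\le1/(8T)\quad\text{for some }\ell\in\mathcal C.$$
\end{lem}
\begin{proof}
Let $D=sT$, $\eta=1/(16T\sqrt D)$ and $w_\ell=\max\{0,p_\ell-1/(8s)\}$.

\claim{Claim}
There are Euclidean norms $|\cdot|_\sigma$ on $V$, continuous in $\sigma$, such that $\|\alpha\|_\sigma\le|\alpha|_\sigma\le2\sqrt D\|\alpha\|_\sigma$ for $\alpha\in U_\sigma$.

\claim{Proof of Claim}
Given $\sigma_0$, let $U'=\sum\{V_\ell:p_\ell(\sigma_0)>0\}$. Then $\dim U'\le D$, and $U_\sigma\subseteq U'$ for $\sigma$ near $\sigma_0$. Apply John's theorem to $(U',\|\cdot\|_{\sigma_0})$, multiply the resulting norm by $\sqrt2$, and extend it to a Euclidean norm on $V$. This norm works in a neighborhood of $\sigma_0$. The required inequalities are convex conditions on its square, so we may glue the squares by a partition of unity. This proves the claim.

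\medskip
We now suppress $\sigma$, and take adjoints with respect to $|\cdot|$. Let $B_0=I$. Given $B_i$, let $\Gamma_\ell:V_\ell\to V$ be its restriction, and put
\begin{gather*}
S_\ell=\Gamma_\ell^*\Gamma_\ell+\eta^2I,\qquad L_\ell=\Gamma_\ell S_\ell^{-1}\Gamma_\ell^*,\qquad A_i=\sum_\ell w_\ell L_\ell,\\
E_i=[64TA_i-I],\qquad B_{i+1}=(I-E_i)^{1/2}B_i.
\end{gather*}
Here $[\,\cdot\,]$ is applied to the eigenvalues. Let $n=\lfloor64T\ln(1+\eta^{-2})\rfloor+1$ and $H=I-B_n$. All these operators depend continuously on $\sigma$, and each $B_i$ is a contraction.

We have $0\le L_\ell\le I$ and $\tr A_i\le T$, so $E_i$ has rank at most $64T^2$. By induction $B_i$ maps $U$ into $U$, and the ranges of $A_i$, $E_i$ and $B_{i+1}-B_i$ lie in $U$. The last of these ranges lies in that of $E_i$. Thus $H$ maps into $U$, and has rank at most $r=64T^2n$.

Let $\Theta_i=\sum_\ell w_\ell\ln\det S_\ell$, formed from $B_i$. Since $\eta^2I\le S_\ell\le(1+\eta^2)I$, we have
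\begin{equation}\label{range}
\Theta_0-\Theta_n\le T\ln(1+\eta^{-2})<n/64.
\end{equation}
In step $i$, the operator $S_\ell$ is replaced by $S_\ell-\Gamma_\ell^*E_i\Gamma_\ell$. The inequality $\ln\det(I-Y)\le-\tr Y$, for $Y=S_\ell^{-1/2}\Gamma_\ell^*E_i\Gamma_\ell S_\ell^{-1/2}$, gives
\begin{equation}\label{drop}
\Theta_i-\Theta_{i+1}\ge\tr(E_iA_i).
\end{equation}

Let $Z$, $\mathcal C$ and the $\alpha_\ell$ be given. We remove from $\mathcal C$ the indices with $w_\ell=0$. Then $\alpha_\ell\in U$ for $\ell\in\mathcal C$, and $\sum_{\ell\in\mathcal C}w_\ell\ge1/8$. Extend the coordinate functionals of an orthonormal basis of $U$ by the Hahn--Banach theorem. This gives a projection $\pi:V\to U$ with $|\pi\beta|\le2D\|\beta\|$. The Euclidean distance from $\alpha_\ell$ to $\pi Z$ is therefore at most
$$2D/\rho=1/(32DT)\le\eta|\alpha_\ell|/2.$$

Suppose that $|B_n\alpha_\ell|\ge\eta|\alpha_\ell|$ for all $\ell\in\mathcal C$. Then the same holds with $B_i$ in place of $B_n$ for each $i<n$. Fix such an $i$, and an orthonormal basis $\{z_j\}$ of $B_i\pi Z$. For $\ell\in\mathcal C$ the vector $v=B_i\alpha_\ell$ is within $|v|/2$ of this space, and $\langle S_\ell\alpha_\ell,\alpha_\ell\rangle\le2|v|^2$. By the Cauchy--Schwarz inequality,
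$$\frac34|v|^2\le\sum_j\langle z_j,v\rangle^2=\sum_j\langle\Gamma_\ell^*z_j,\alpha_\ell\rangle^2\le2|v|^2\sum_j\langle L_\ell z_j,z_j\rangle.$$
It follows that $\sum_j\langle A_iz_j,z_j\rangle\ge3/64$. Comparing eigenvalues, we see that $A_i\le E_iA_i+I/(32T)$. There are at most $T$ vectors $z_j$, so $\tr(E_iA_i)\ge1/64$. By \eqref{drop}, this contradicts \eqref{range}.

Hence some $\ell\in\mathcal C$ has $\|\alpha_\ell-H\alpha_\ell\|\le|B_n\alpha_\ell|<\eta|\alpha_\ell|\le2\sqrt D\eta=1/(8T)$.
\end{proof}

\subsection{The algorithm}
In each round we evaluate $x$ at many points, but remember only a few linear combinations of the values. This makes the dimension of the space of possible memories grow additively from round to round.

\begin{proof}[Proof of Theorem \ref{general}]
Let $s=c_1T^6$ for an integer constant $c_1$, and let $\rho$ and $r$ be as in Lemma \ref{heavy}. Put
$$\delta=2^{-T},\qquad\kappa=\delta/(4\rho),\qquad b=\lceil T\log_2(3/\kappa)\rceil.$$
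Then $4br=O(T^6\log^2(2c_1))$, so we may fix $c_1$ such that $4br<s$ for all $T$. Choose $c$ so that $cT^{15}\ge1+2\rho$.

We may assume that no point is queried twice on a path of the tree. We keep only the finitely many leaves that can be reached from the given ball. A leaf $\ell$ has a set $Q_\ell\subseteq\R$ of at most $T$ queried points, answers $a^\ell_q$ for $q\in Q_\ell$, and an output $o_\ell$. Let $Q=\bigcup_\ell Q_\ell$ and $V=\R^Q$, and let $V_\ell$ consist of the vectors supported on $Q_\ell$. We use the standard pairing on $V$, and write $H^\tp$ for the transpose.

Let $K\subseteq[-1,1]^Q$ be the closure of the image of the unit ball under $x\mapsto(x(q))_{q\in Q}$. It is compact, convex and symmetric. Say that $\ell$ \emph{fits} $y\in K$ if $|y_q-a^\ell_q|\le\delta/2$ on $Q_\ell$. Rounding to nearest, and using that there are finitely many leaves, we see that some leaf fits each $y\in K$. Moreover:
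\begin{enumerate}
\item[$(*)$] If some $z\in(1+2\rho)K$ is within $3\delta/4$ of $a^\ell$ on $Q_\ell$ and of $a^{\ell'}$ on $Q_{\ell'}$, then $|o_\ell-o_{\ell'}|\le2\varepsilon$.
\end{enumerate}
Indeed, both sets of answers are correct for any vector in the ball of radius $1+2\rho$ whose image is close enough to $z$.

\claim{The states}
For $j\le4b$ we define continuous maps $\sigma_j$ on $K$, of the form
$$\sigma_j(x)=(H_i,H_i^\tp x)_{i<j},$$
where the $H_i$ are linear maps on $V$ that depend on $x$. The compact set $\Sigma_j=\sigma_j(K)$ will have dimension at most $jr$. The set $\Sigma_0$ is a point.

For $\sigma=(H_i,g_i)_{i<j}\in\Sigma_j$ let
\begin{gather*}
K_\sigma=\{e\in2K:|H_i^\tp e|_\infty\le\kappa\text{ for all }i<j\},\\
h_\sigma(\alpha)=\max_{e\in K_\sigma}\langle\alpha,e\rangle,\qquad\|\alpha\|_\sigma=h_\sigma(\alpha)+\kappa|\alpha|_1.
\end{gather*}
Then $\kappa|\alpha|_1\le\|\alpha\|_\sigma\le3|\alpha|_1$. The norms are continuous in $\sigma$, since for each $\theta>1$ we have $K_\sigma\subseteq\theta K_{\sigma'}$ whenever $\sigma$ and $\sigma'$ are close enough.

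Let $j<4b$, and let $O_\ell$ be the set of $\sigma\in\Sigma_j$ such that $\ell$ fits some $y\in K$ with $|H_i^\tp y-g_i|_\infty<\kappa$ for all $i<j$. These sets are open. They cover $\Sigma_j$, since for $\sigma_j(x)$ we may take $y=x$. As $\dim\Sigma_j<s$, there is a subordinate partition of unity $\{p_\ell\}$ with at most $s$ members nonzero at each point. Lemma \ref{heavy} gives a family $H_\sigma$, and we define $\sigma_{j+1}(x)$ by putting $H_j=H_{\sigma_j(x)}$. The fibre of $\Sigma_{j+1}\to\Sigma_j$ over $\sigma$ embeds in the range of $H_\sigma^\tp$. By the theorem of Hurewicz, $\dim\Sigma_{j+1}\le(j+1)r$.

\claim{The evaluations}
Given $\sigma\in\Sigma_j$, give $q\in Q$ the mass $\sum\{p_\ell(\sigma):q\in Q_\ell\}$. In a fixed order, lay out consecutive open intervals $\mathcal I(q)\subseteq[0,T]$ with these lengths. With $\tau=1/(16s)$, evaluate the input at the points
$$u_i=\sum_{q\in Q}\Big[\frac2\tau\dist\big(i\tau,\R\setminus\mathcal I(q)\big)\Big]\cdot q,\qquad i=1,\dots,16sT.$$
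They are continuous in $\sigma$, and every $q$ of mass greater than $2\tau$ is among them. This includes all coordinates on which $U_\sigma$ is supported. Since $H_\sigma$ maps into $U_\sigma$, the values obtained determine $H_\sigma^\tp x$, and hence the next state. In $4b$ rounds we use $64bsT=O(T^9)$ evaluations, and we enlarge $c$ accordingly.

\medskip
Fix $x$ in the unit ball, and write $x$ also for its image in $K$. Let $*$ be a leaf that fits it, so that $|o_*-F(x)|\le\varepsilon$. Call a leaf $\ell$ \emph{wrong} if $|o_\ell-o_*|>2\varepsilon$. Call round $j<4b$ \emph{bad} if the wrong leaves have total weight at least $1/4$ at $\sigma_j(x)$.

\claim{Claim}
There are at most $b$ bad rounds.

\claim{Proof of Claim}
Let round $j$ be bad, and put $\sigma=\sigma_j(x)$ and $\sigma'=\sigma_{j+1}(x)$. Let $\ell$ be wrong, with $p_\ell(\sigma)>0$. Then $\ell$ fits some $y$ with $e=y-x\in K_\sigma$. No $v\in\rho K_\sigma$ is within $\delta/4$ of $e$ on $Q_\ell$ and within $\delta/4$ of $0$ on $Q_*$, since $z=x+v$ would contradict $(*)$.

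In $\R^{Q_\ell}\oplus\R^{Q_*}$, the point $(e|_{Q_\ell},0)$ thus lies outside the compact convex set of points within $\delta/4$, in the maximum norm, of some $(v|_{Q_\ell},v|_{Q_*})$ with $v\in\rho K_\sigma$. A separating functional $(\alpha,-\beta)$, with $\alpha\in V_\ell$ and $\beta\in V_*$, satisfies
$$\langle\alpha,e\rangle>\rho h_\sigma(\alpha-\beta)+\frac\delta4\big(|\alpha|_1+|\beta|_1\big).$$
Then $\alpha\ne0$. Normalizing so that $\|\alpha\|_\sigma=1$, we get $\langle\alpha,e\rangle\le1$ and
\begin{equation}\label{sep}
h_\sigma(\alpha-\beta)+\kappa|\alpha|_1+\kappa|\beta|_1<1/\rho.
\end{equation}
In particular $\|\alpha-\beta\|_\sigma<1/\rho$ and $\|\beta\|_\sigma\ge1/2$.

By Lemma \ref{heavy} with $Z=V_*$, we may choose $\ell$ so that $\|\alpha-H_\sigma\alpha\|_\sigma\le1/(8T)$. We have $K_{\sigma'}\subseteq K_\sigma$ and $h_{\sigma'}(H_\sigma\alpha)\le\kappa|\alpha|_1$. Together with \eqref{sep} this gives
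$$\|\beta\|_{\sigma'}\le h_\sigma(\beta-\alpha)+h_\sigma(\alpha-H_\sigma\alpha)+\kappa|\alpha|_1+\kappa|\beta|_1\le\frac1\rho+\frac1{8T}\le\frac1{4T}.$$

Let $t=\dim V_*\le T$, and let $d_j$ be the largest value of $|\det(z_1,\dots,z_t)|$ for $z_i\in V_*$ with $\|z_i\|_{\sigma_j(x)}\le1$. The sequence $d_j$ is nondecreasing, and $3^{-t}\le d_j\le\kappa^{-t}$. Expand $\beta$ in a basis that attains $d_j$. Some coefficient has absolute value at least $1/(2T)$. Replacing that basis vector by $4T\beta$, we see that $d_{j+1}\ge2d_j$. So there are at most $T\log_2(3/\kappa)$ bad rounds, and the claim is proved.

\medskip
Average the weights $p_\ell(\sigma_j(x))$ over the $4b$ rounds. This gives a probability distribution on the finitely many numbers $o_\ell$, in which the wrong leaves have weight at most $\frac14+\frac34\cdot\frac14=\frac7{16}$. Let $G(x)$ be the mean of its quantile function over the interval $(\frac7{16},\frac9{16})$. This is a continuous function of the weights, and $|G(x)-o_*|\le2\varepsilon$. Hence $|G(x)-F(x)|\le3\varepsilon$.
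\end{proof}

\begin{cor}
Let $M$ be any data type and let $F:M\to\R$. Suppose that $F$ is computed within $2^{-n}$ on the ball of radius $2^k$ at a cost polynomial in $n+k$. Then $F$ is approximated within $2^{-n}$ on this ball by a continuous algorithm with a number of evaluations polynomial in $n+k$.
\end{cor}
\begin{proof}
The functional $x\mapsto F(2^kx)$ is computed within $2^{-n-2}$ on the ball of radius $2^l$ at a cost $T$ polynomial in $n+k+l$. For some $l=O(\log(n+k+2))$ we have $2^l\ge cT^{15}$, and Theorem \ref{general} applies.
\end{proof}

\section{Epilogue}
For total functionals on the standard data types, we have seen that multivalued tests, and indeed all tests, can be avoided without leaving polynomial time. Totality was used to splice two computations into one legitimate input, in Claim 1 of Theorem \ref{finite} and in $(*)$ above. Theorem \ref{lower} shows that some such assumption is needed. It follows in particular that the functional constructed there has no externally feasible extension to all of $C[0,1]$.

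Two problems remain open. The partitions of unity in Section \ref{Sec4} come from dimension theory, and we do not know under what general assumptions on a data type they can be replaced by uniform circuits. We also do not know whether there is an analogue of Theorem \ref{main} at higher types, where the input is itself a functional on a function space.

\end{document}
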